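\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Morse--Hedlund theorems for colorings of groups and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factor complexity $b_n(\phi)$ of a coloring $\phi$ of a regular tree, or of a finitely generated group, counts the colored balls of radius $n$. It is at least $n+2$ unless $\phi$ is periodic, and on a tree the Sturmian colorings attain this bound.

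We show that on a group with property (T), every non-periodic coloring has at least exponential complexity. We show that a finitely presented group has a non-periodic coloring of linear complexity if and only if a subgroup of finite index maps onto $\Z$. We also find the exact threshold for strong aperiodicity on regular trees and on cocompact lattices of the hyperbolic plane and $3$-space: every superlinear bound on the complexity can be met, and no linear one.
\end{abstract}
\maketitle

\section{Introduction}

An infinite word which is not eventually periodic has at least $n+1$ factors of length $n$. This is the theorem of Morse and Hedlund, and the words attaining the bound, the Sturmian words, are codings of irrational rotations \cite{MH}. Kim and Lim carried the subject over to colorings of regular trees, among them colorings arising from hyperbolic tessellations \cite{KL1}, \cite{KL2}.

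We treat two settings together. In the first, $\Gamma$ is the $d$-regular tree $T$ and $G=\Aut(T)$. In the second, $\Gamma$ is the Cayley graph of a group $G$ with respect to a finite symmetric generating set $S$, and $G$ acts by left translations. A \emph{coloring} is a map $\phi$ from the vertices of $\Gamma$ to a finite set. The $n$-balls around $x$ and $y$ are \emph{equivalent}, written $x\sim_n y$, if an element of $G$ sends $x$ to $y$ and preserves the colors of the $n$-ball around $x$. The \emph{factor complexity} $b_n=b_n(\phi)$ is the number of classes of $n$-balls. A class is \emph{special} if it extends to more than one class of $(n+1)$-balls. Let $G_\phi\le G$ be the group of symmetries of $\phi$ and let $X_\phi=G_\phi\backslash\Gamma$ be the \emph{quotient graph}. We call $\phi$ \emph{periodic} if $X_\phi$ is finite.

On trees, the bottom of the complexity scale is well understood.

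\begin{theorem}[\cite{KL1}, \cite{KLLS}]\label{thm:known}
Let $\phi$ be a non-periodic coloring of $T$. Then $b_n(\phi)$ is strictly increasing, so that $b_n(\phi)\ge n+2$. If $b_n(\phi)-n$ is bounded, then, loops aside, $X_\phi$ is a line or the union of a ray and a finite graph.
\end{theorem}

The colorings with $b_n=n+2$ are called \emph{Sturmian}. Kim and Lim classified them by a continued fraction algorithm \cite{KL3}, which was extended to complexity $n+c$ in \cite{KLLS}.

In this article, we take up two questions that lie behind these results. On which spaces do non-periodic colorings of such low complexity exist, and what replaces the bound of Morse and Hedlund on the others? And since a Sturmian coloring of a tree still has a very large symmetry group, how low can the complexity be when there is no symmetry at all?

\subsection{Non-periodic colorings of groups}

The argument of Morse and Hedlund gives $b_n\ge n+2$ on every group (Lemma~\ref{lem:basic}). We know of no earlier result which improves its order of magnitude for all non-periodic colorings of a given infinite group. Our first main theorem shows that the true bound is governed by the subgroups of $G$.

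A \emph{Schreier graph} of $G$ is a transitive right $G$-set $Y$, with an edge labeled $s$ from $y$ to $ys$ for each $s\in S$. An $r$-ball in $Y$ is \emph{proper} if it contains a vertex at distance exactly $r$ from its center. We say that $Y$ has \emph{linear growth} if the $r$-ball around some vertex has $O(r)$ vertices.

\begin{theorem}\label{thm:main1}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ has Kazhdan's property \textup{(T)}, then there is $\lambda>1$, depending only on $G$ and $S$, such that every non-periodic coloring satisfies
$$b_n(\phi)\ge\lambda^n\qquad\text{for all } n\ge0.$$
\item $G$ has a non-periodic coloring with $b_n=O(n)$ if and only if it has an infinite Schreier graph of linear growth.
\item If $G$ is finitely presented, then it has a non-periodic coloring with $b_n=O(n)$ if and only if a subgroup of finite index maps onto $\Z$. If there is no such subgroup, then every non-periodic coloring satisfies $b_n>n\sqrt{\log n}$ for all large $n$.
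\item For $\alpha\ge1$, the following are equivalent.
\begin{enumerate}
\item There is $c>0$ such that $b_n(\phi)\ge cn^\alpha$ whenever $\phi$ has a special $n$-ball.
\item There is $c>0$ such that every proper $r$-ball in a Schreier graph of $G$ has at least $cr^\alpha$ vertices.
\end{enumerate}
\end{enumerate}
\end{theorem}

The four parts follow from Theorems~\ref{thm:T}, \ref{thm:linear}, \ref{thm:fp} and \ref{thm:poly}, respectively.

Part (1) applies to $\mathrm{SL}_m(\Z)$ for $m\ge3$, and to lattices in simple Lie groups of higher rank and in $\mathrm{Sp}(m,1)$ for $m\ge 2$ (see \cite{BHV}). On these groups complexity is either bounded or at least exponential, so nothing resembling a Sturmian coloring exists. The exponential order is sharp, as one sees by marking a single vertex. By part (3), the fundamental group of a closed manifold has a non-periodic coloring of linear complexity exactly when some finite cover has positive first Betti number. We do not claim that the bound $n\sqrt{\log n}$ is optimal.

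\subsection{Colorings without symmetry}

A coloring is \emph{strongly aperiodic} if for every $r$ there is $n$ such that distinct vertices at distance at most $r$ never have equivalent $n$-balls. By compactness, this means that no coloring in the closure of the $G$-orbit of $\phi$ has a non-trivial symmetry. A coloring is \emph{uniformly recurrent} if each of its classes of balls appears within bounded distance of every vertex. Sturmian words have both properties, whereas a Sturmian coloring of a tree of degree $d\ge3$ is never strongly aperiodic.

Strongly aperiodic colorings exist on every group \cite{GJS}. On $\Z^2$, a coloring with trivial symmetry group has complexity at least $cn^2$, a fixed proportion of the volume of the ball. This weak form of Nivat's conjecture was first proved in \cite{EKM}. In negative curvature one might therefore expect an exponential lower bound. Our second main theorem shows that the cost is in fact smaller than in the Euclidean plane, and determines it.

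\begin{theorem}\label{thm:main2}
Let $\Gamma$ be a regular tree of degree $d\ge3$, or a Cayley graph of a cocompact lattice in $\mathrm{Isom}(\mathbb H^2)$ or $\mathrm{Isom}(\mathbb H^3)$.
\begin{enumerate}
\item Every strongly aperiodic coloring of $\Gamma$ satisfies $b_n/n\to\infty$.
\item For every function $\omega(n)\to\infty$, there is a uniformly recurrent, strongly aperiodic coloring of $\Gamma$ with $b_n\le n\,\omega(n)$ for all large $n$.
\item The tree $T$ has a coloring with $b_n=O(n)$ and trivial symmetry group, so that $X_\phi=T$.
\end{enumerate}
\end{theorem}

Part (1) follows from Proposition~\ref{prop:lower}, part (2) from Theorem~\ref{thm:hnn}, and part (3) from Theorem~\ref{thm:free}. The last part shows that the description of quotient graphs in Theorem~\ref{thm:known} has no counterpart for general linear complexity.

\subsection{The graph of colored balls}

The algorithm of \cite{KL3} follows the evolution of a graph whose vertices are the classes of $n$-balls, an analogue of the Rauzy graph. We start from the same graph. Balls with unique extensions were used by Cyr and Kra to study automorphisms of subshifts \cite{CK}, and the doubling argument in Section~\ref{sec:poly} is modeled on theirs. Frisch and Tamuz observed that subexponential complexity produces approximate actions on the set of patterns \cite{FT}. Lower bounds for the growth of faithful actions are studied in \cite{LM}.

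What we add is the following. We regard a class of balls as a subset of $G$, hence as a point of a genuine $G$-set. The radius at which a class appears and the radius at which it splits extend to Lipschitz functions on this $G$-set. They force its orbits to be long, while low complexity forces them to be thin.

Section~\ref{sec:graphs} sets up this action. Section~\ref{sec:T} deals with Kazhdan groups and Section~\ref{sec:poly} with polynomial and linear complexity. Strongly aperiodic colorings are constructed in Section~\ref{sec:strong}, and the coloring of Theorem~\ref{thm:main2}~(3) in Section~\ref{sec:free}.

\section{Schreier graphs of colored balls}\label{sec:graphs}

In Sections~\ref{sec:graphs}--\ref{sec:poly}, $\phi$ is a coloring of a group $G$ with finite symmetric generating set $S$. We denote the word length by $|g|$ and put $B_n=\{g:|g|\le n\}$. The $r$-ball around a vertex $y$ of a Schreier graph is $yB_r$.

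\subsection{Preliminary: classes of balls as subsets of the group}

We have $x\sim_n y$ if and only if $\phi(xg)=\phi(yg)$ for all $g\in B_n$. Hence, for $n\ge0$,
\begin{equation}\label{eq:step}
x\sim_{n+1}y\quad\Longleftrightarrow\quad x\sim_n y\ \text{ and }\ xs\sim_n ys\ \text{ for all } s\in S.
\end{equation}
We identify a class of $n$-balls with the set of its centers and call this subset of $G$ an \emph{$n$-class}. The $n$-classes form a partition $\PP_n$ of $G$ with $b_n$ members. We put $\PP_{-1}=\{G\}$. Two points are $n$-equivalent for all $n$ exactly when they lie in the same coset $G_\phi x$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\phi$ has no special $n$-ball, then $[G:G_\phi]=b_n$. Thus a non-periodic coloring has a special $n$-ball for every $n$, and $b_n\ge n+2$.
\item For $0\le n\le m$, we have $|\PP_n\cap\PP_m|\ge 2b_n-b_m$.
\end{enumerate}
\end{lemma}

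\begin{proof}
(1) If $\PP_n=\PP_{n+1}$, then $\PP_m=\PP_n$ for all $m\ge n$ by \eqref{eq:step}, so $\PP_n$ is the partition into cosets of $G_\phi$. A non-periodic coloring therefore has $b_{n+1}>b_n$ for all $n$, and $b_0\ge2$.

(2) An $n$-class which is not an $m$-class contains at least two $m$-classes.
\end{proof}

The next example is the counterpart of the colorings of bounded type in \cite{KL1}.

\begin{example}\label{ex:ind}
Let $y$ be a vertex of a Schreier graph and let $\phi$ be the indicator function of its stabilizer $H$. Then $G_\phi=H$. The $n$-ball around $x$ depends only on $yx$, and it is colored by $0$ only if and only if $yx\notin yB_n$. Therefore
$$b_n(\phi)\le|yB_n|+1 .$$
If $yB_{n+2}$ is proper, then the $n$-ball colored by $0$ is special: compare vertices at distance $n+1$ and $n+2$ from $y$.
\end{example}

\subsection{The action on classes}

The group $G$ acts on the set of its non-empty subsets by right translation $U\mapsto Ug$. Each orbit is a Schreier graph of $G$.

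\begin{definition}
For a non-empty set $U\subset G$, define $\sigma(U),\tau(U)\in\{-1,0,1,\dots,\infty\}$ by
\begin{align*}
\sigma(U)&=\inf\{n\ge-1: U\text{ is a union of $n$-classes}\},\\
\tau(U)&=\sup\{n\ge-1: U\text{ is contained in an $n$-class}\}.
\end{align*}
\end{definition}

Thus $U\in\PP_n$ if and only if $\sigma(U)\le n\le\tau(U)$.

\begin{lemma}\label{lem:lip}
For $s\in S$, we have $\sigma(Us)\le\sigma(U)+1$ and $\tau(Us)\ge\tau(U)-1$. If $0\le\tau(U)<\infty$, then $\tau(Us)=\tau(U)-1$ for some $s\in S$.
\end{lemma}

\begin{proof}
Let $U$ be a union of $n$-classes. If $x\in Us$ and $y\sim_{n+1}x$, then $ys^{-1}\sim_n xs^{-1}\in U$, so $y\in Us$. Hence $Us$ is a union of $(n+1)$-classes. If $U$ lies in an $(n+1)$-class, then $Us$ lies in an $n$-class by \eqref{eq:step}.

Finally, let $\tau(U)=n\ge0$. There are $x,y\in U$ with $x\sim_ny$ and $x\not\sim_{n+1}y$. By \eqref{eq:step}, $xs\not\sim_n ys$ for some $s$, and then $\tau(Us)<n$.
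\end{proof}

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item If $0\le 2r\le m$ and $U\in\PP_{m-2r}\cap\PP_m$, then $Ug\in\PP_{m-r}$ for all $g\in B_r$.
\item Suppose that $\phi$ has a special $N$-ball and $0\le m\le N/2$. Then the orbit of any $U\in\PP_m$ has a vertex at distance at least $m+1$ from $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:lip}, $\sigma(Ug)\le m-r\le\tau(Ug)$.

(2) Suppose first that $\tau(U)$ is finite. By Lemma~\ref{lem:lip}, the orbit contains a set $V$ with $\tau(V)=-1$. Its distance from $U$ is at least $\tau(U)+1\ge m+1$.

If $\tau(U)=\infty$, then $U$ is a coset of $G_\phi$, and its orbit consists of all the cosets. Let $V$ be a coset contained in a special $N$-class. It is a proper subset of that class, so $\sigma(V)\ge N+1$. As $\sigma(U)\le m$, the distance from $U$ to $V$ is at least $N+1-m\ge m+1$.
\end{proof}

\section{Exponential complexity for Kazhdan groups}\label{sec:T}

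Property (T) means that there is $\kappa>0$ such that $\max_{s\in S}\|\pi(s)\xi-\xi\|\ge\kappa\|\xi\|$ for every vector $\xi$ of every unitary representation $\pi$ without non-zero invariant vectors \cite{BHV}. We use it only through the following standard consequence. With $h=\kappa^2/4$, every Schreier graph $Y$, finite or not, satisfies
\begin{equation}\label{eq:exp}
|FB_1|\ge(1+h)|F|\qquad\text{for all finite } F\subset Y\text{ with }|F|\le|Y|/2 .
\end{equation}
Indeed, let $\xi$ be the projection of $1_F$ to the orthogonal complement of the invariant vectors of $\ell^2(Y)$. Then $\|\xi\|^2\ge|F|/2$ and $\|\pi(s)\xi-\xi\|^2=2|Fs\setminus F|$.

\begin{theorem}\label{thm:T}
Suppose that \eqref{eq:exp} holds for all Schreier graphs of $G$, and put
$$\rho=\frac{2+2h}{2+h},\qquad\lambda=\rho^{1/7}>1.$$
If $\phi$ has a special $N$-ball, then $b_N(\phi)\ge\lambda^N$.
\end{theorem}

\begin{proof}
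We show by induction that $b_m\ge\rho^{\lfloor m/2\rfloor}$ for $0\le m\le N/2$. This is trivial for $m\le1$. Let $m\ge2$ and $F=\PP_{m-2}\cap\PP_m$. We view $F$ as a finite set of points in the $G$-set of subsets of $G$, and distinguish two cases.

(a) Suppose that $|F\cap Y|\le|Y|/2$ for every orbit $Y$. By Proposition~\ref{prop:key}~(1), we have $FB_1\subset\PP_{m-1}$. Applying \eqref{eq:exp} in each orbit, and then Lemma~\ref{lem:basic}~(2), we get
$$b_m\ge b_{m-1}\ge(1+h)|F|\ge(1+h)(2b_{m-2}-b_m).$$
Hence $b_m\ge\rho\, b_{m-2}\ge\rho^{\lfloor m/2\rfloor}$.

(b) Suppose that $|F\cap Y|>|Y|/2$ for some orbit $Y$. Then $Y$ is finite and $b_m>|Y|/2$. By Proposition~\ref{prop:key}~(2), $Y$ contains two disjoint balls of radius $\lfloor m/2\rfloor$. One of them has at most $|Y|/2$ vertices, so \eqref{eq:exp} applies to all smaller balls with the same center. Therefore
$$b_m>|Y|/2\ge(1+h)^{\lfloor m/2\rfloor}\ge\rho^{\lfloor m/2\rfloor}.$$

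Taking $m=\lfloor N/2\rfloor$ gives $b_N\ge\rho^{\lfloor N/4\rfloor}$, which is at least $\lambda^N$ for $N\ge4$. For $N\le3$ we have $b_N\ge2>\lambda^N$.
\end{proof}

The constant $\lambda$ does not depend on the alphabet. This has the following dynamical consequence.

\begin{corollary}\label{cor:cantor}
Let a group $G$ with property \textup{(T)} act by homeomorphisms on a compact space, and let $\QQ$ be a finite partition into clopen sets. Then either $\QQ_n=\bigvee_{g\in B_n}g\QQ$ has at least $\lambda^n$ non-empty cells for every $n$, or a subgroup of finite index preserves every cell of $\QQ$.
\end{corollary}

\begin{proof}
For a point $\xi$, let $\phi_\xi(x)$ be the cell of $\QQ$ containing $x^{-1}\xi$. Then $b_n(\phi_\xi)\le|\QQ_n|$. Suppose that $|\QQ_n|<\lambda^n$ for some $n$. By Theorem~\ref{thm:T} and Lemma~\ref{lem:basic}~(1), each $G_{\phi_\xi}$ has index less than $\lambda^n$. There are finitely many such subgroups, and their intersection preserves every cell.
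\end{proof}

\begin{remark}
Thus an action of a Kazhdan group on a Cantor set is either equicontinuous or has entropy at least $\log\lambda$ in the sense of Ghys, Langevin and Walczak \cite{GLW}.

It also follows that the automorphism group of a $\Z$-subshift of zero entropy has no infinite subgroup with property (T). Indeed, let $\QQ$ be the partition by the letter at the origin. If the generators are block codes of range $R$, then $|\QQ_n|$ is at most the number of words of length $2Rn+1$, and an automorphism preserving each cell of $\QQ$ is the identity. Other obstructions, based on distortion, were found in \cite{CFKP}.
\end{remark}

\section{Colorings of polynomial and linear complexity}\label{sec:poly}

\subsection{Polynomial lower bounds}

If the complexity fails to double on a long interval, then the classes contain a large ball of a Schreier graph.

\begin{lemma}\label{lem:double}
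Suppose that $\phi$ has a special $N$-ball, $0\le 2r\le m\le N/2$ and $b_m<2b_{m-2r}$. Then some Schreier graph of $G$ has a proper $r$-ball with at most $b_m$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}~(2), there is $U\in\PP_{m-2r}\cap\PP_m$. By Proposition~\ref{prop:key}, the $r$-ball around $U$ in its orbit lies in $\PP_{m-r}$ and is proper.
\end{proof}

\begin{theorem}\label{thm:poly}
Conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:main1}~\textup{(4)} are equivalent.
\end{theorem}

\begin{proof}
Assume (a). If $yB_r$ is proper and $r\ge2$, then Example~\ref{ex:ind} gives $|yB_r|\ge|yB_{r-2}|+1\ge c(r-2)^\alpha$. This implies (b) with a smaller constant.

Assume (b). Choose $0<\eta<1/4$ with $2(1-2\eta)^\alpha\ge1$, and put $c'=\min\{c(\eta/2)^\alpha,\eta^\alpha\}$. Let $\phi$ have a special $N$-ball. We claim that $b_m\ge c'm^\alpha$ for $m\le N/2$. This is clear for $m<1/\eta$. Otherwise let $r=\lfloor\eta m\rfloor\ge\eta m/2$. By Lemma~\ref{lem:double} and induction,
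$$b_m\ge\min\{2b_{m-2r},\,cr^\alpha\}\ge\min\{2c'(1-2\eta)^\alpha,\,c(\eta/2)^\alpha\}\,m^\alpha\ge c'm^\alpha .$$
Taking $m=\lfloor N/2\rfloor$ gives (a).
\end{proof}

\subsection{Linear complexity}

\begin{lemma}\label{lem:thin}
Let $\phi$ be non-periodic, and suppose that $b_n\le Dn$ for some $n\ge1$ and $D\ge1$. Put $q=\lceil\log_2D\rceil+2$ and $R=\lfloor n/(4q)\rfloor$. Then some Schreier graph of $G$ has a proper $R$-ball with at most $Dn$ vertices.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}~(1), $b_{n-2qR}\ge n/2$, so $b_n<2^qb_{n-2qR}$. Hence $b_m<2b_{m-2R}$ for some $m=n-2iR$ with $0\le i<q$, and Lemma~\ref{lem:double} applies.
\end{proof}

\begin{theorem}\label{thm:linear}
The following are equivalent.
\begin{enumerate}
\item $G$ has a non-periodic coloring with $b_n=O(n)$.
\item $G$ has a non-periodic coloring with $\liminf b_n/n<\infty$.
\item $G$ has an infinite Schreier graph of linear growth.
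\end{enumerate}
\end{theorem}

\begin{proof}
By Example~\ref{ex:ind}, (3) implies (1), which implies (2). Assume (2). By Lemma~\ref{lem:thin}, there are a constant $D$ and proper balls $yB_R$ of arbitrarily large radius with $|yB_R|\le DR$. Let $y=y_0,y_1,\dots,y_R$ be a geodesic in such a ball. We claim that for some $i\le R/2$,
\begin{equation}\label{eq:good}
|y_iB_r|\le20Dr\qquad\text{for all } 1\le r\le R/2 .
\end{equation}

Otherwise, choose for each $i\le R/2$ a radius $r_i$ violating \eqref{eq:good}. By the Vitali covering lemma, there is a set $J$ of indices such that the intervals $[i-r_i,i+r_i]$, $i\in J$, are disjoint, and the intervals $[i-3r_i,i+3r_i]$ cover the integers in $[0,R/2]$. Then $7\sum_{i\in J}r_i\ge R/2$. The balls $y_iB_{r_i}$, $i\in J$, are disjoint subsets of $yB_R$ of total size greater than $20DR/14$. This contradiction proves the claim.

For each of our radii $R$, take the stabilizer of a vertex satisfying \eqref{eq:good}. Along a subsequence, these subgroups converge in $\{0,1\}^G$ to a subgroup $H$. For $r\ge1$, the $r$-ball around the base point of $H\backslash G$ has at least $r+1$ and at most $20Dr$ vertices.
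\end{proof}

\subsection{Finitely presented groups}

We now use the familiar device of cutting a thin graph at two places that look alike and repeating the piece between them.

\begin{theorem}\label{thm:fp}
Let $G$ be finitely presented.
\begin{enumerate}
\item If a subgroup of finite index maps onto $\Z$, then $G$ has a non-periodic coloring with $b_n=O(n)$.
\item There is $n_0$, depending only on $G$ and $S$, with the following property. If a non-periodic coloring satisfies $b_n\le n\sqrt{\log n}$ for some $n\ge n_0$, then a subgroup of finite index maps onto $\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $H$ be the kernel of the map onto $\Z$. Then $\Z$ acts freely on the Schreier graph $H\backslash G$ with finite quotient. This graph is infinite and has linear growth, so Theorem~\ref{thm:linear} applies.

(2) Choose a presentation on $S$, including the relators $ss^{-1}$, whose relators have length at most $L$. Lemma~\ref{lem:thin} with $D=\sqrt{\log n}$ gives a Schreier graph $Y$ and a proper ball $yB_R$ with
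$$|yB_R|\le n\sqrt{\log n},\qquad R\ge c\,n/\log\log n,$$
where $c>0$ is absolute. Let $f$ be the distance from $y$. Put $m=\lfloor R/(2L)\rfloor$ and consider the $m$ disjoint annuli
$$M_j=\{z\in Y: j-L<f(z)\le j+L\},\qquad j=L,3L,\dots,(2m-1)L.$$
At least half of them have at most $w=2|yB_R|/m=O(\sqrt{\log n}\,\log\log n)$ vertices. Regard $M_j$ as an induced labeled subgraph equipped with the function $f-j$. The number of isomorphism types with at most $w$ vertices is at most
$$(w+1)(2L)^w(w+1)^{|S|w}=n^{o(1)} .$$
So for large $n$ there are $j<j'$ and an isomorphism of labeled graphs $\iota:M_j\to M_{j'}$ with $f\circ\iota=f+p$, where $p=j'-j\ge2L$.

Let $Z=\{z:j<f(z)\le j'\}$. For $(z,i)\in Z\times\Z$ and $s\in S$, define
$$(z,i)s=\begin{cases}(zs,\,i)&\text{if } zs\in Z,\\
(\iota^{-1}(zs),\,i+1)&\text{if } f(zs)=j'+1,\\
(\iota(zs),\,i-1)&\text{if } f(zs)=j.\end{cases}$$
The height $f(z)+ip$ changes by $f(zs)-f(z)$ along this edge.

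We check that the path traced by a relator is closed. If it stays in one copy $Z\times\{i\}$, it is a copy of a path in $Y$, hence closed. Otherwise it uses an edge between two copies $i$ and $i+1$. Having length at most $L$, it stays in
$$\{(z,i):f(z)>j'-L\}\cup\{(z,i+1):f(z)\le j+L\}.$$
The map $(z,i)\mapsto z$, $(z,i+1)\mapsto\iota(z)$ is a bijection from this set to $M_{j'}$ which carries edges to edges with the same label. So the path is again closed.

Thus $G$ acts on $Z\times\Z$, commuting with the translations of $\Z$. Every point has a neighbor of smaller height, because $f$ is a distance function. Hence all orbits are infinite. Let $K$ be the stabilizer of a point $z$ for the induced action on the finite set $Z$. The formula $(z,0)k=(z,\theta(k))$ defines a homomorphism $\theta:K\to\Z$. It is non-trivial, since $K$ has finite index and the orbit of $(z,0)$ is infinite.
\end{proof}

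\begin{remark}
Finite presentability is needed in part (2). The Grigorchuk group is a torsion group with infinite Schreier graphs of linear growth (see \cite{GLN}), so it has non-periodic colorings of linear complexity.
\end{remark}

\section{Strongly aperiodic colorings}\label{sec:strong}

\subsection{The lower bound}

Here $(\Gamma,G)$ is either of the two settings of the introduction, with $\Gamma$ infinite. Let $v_r$ be the number of vertices of an $r$-ball of $\Gamma$.

\begin{proposition}\label{prop:lower}
A strongly aperiodic coloring satisfies $\liminf b_n/n\ge v_r/(2r+1)$ for every $r$.
\end{proposition}

\begin{proof}
Choose $n_0$ such that distinct vertices at distance at most $2r$ have inequivalent $n_0$-balls, and let $n\ge n_0+r$. The coloring is not periodic, so by Theorem~\ref{thm:known} or Lemma~\ref{lem:basic} there are $x\sim_ny$ with $x\not\sim_{n+1}y$. Let $g\in G$ realize the equivalence $x\sim_n y$, and let $z$ be within distance $r$ of $x$. Then $z\sim_{n-r}gz$.

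Suppose that $z\sim_{n+r+1}gz$, by means of $g'\in G$. Then $g'x\sim_{n+1}x\sim_ny$, and both $g'x$ and $y$ are within distance $r$ of $gz$. Hence $g'x=y$, which contradicts $x\not\sim_{n+1}y$.

So the class of the $(n-r)$-ball around $z$ has at least two extensions to radius $n+r+1$. These classes are distinct for the $v_r$ choices of $z$. Therefore $b_{n+r+1}-b_{n-r}\ge v_r$ for all $n\ge n_0+r$.
\end{proof}

The graphs in Theorem~\ref{thm:main2} have exponential growth, so part (1) of that theorem follows.

\subsection{Colorings of HNN extensions}

A subgroup $C\le G$ is \emph{separable} if $C=\bigcap_NNC$, where $N$ runs over the normal subgroups of finite index.

\begin{theorem}\label{thm:hnn}
Let $G=\langle A,t\mid t^{-1}ct=c'\ (c\in C)\rangle$ be a finitely generated HNN extension. Suppose that $C$ is separable in $G$ and contains no non-trivial normal subgroup of $G$. Let $S\subset A\cup\{t^{\pm1}\}$ be a finite symmetric generating set. Then for every $\omega(n)\to\infty$ there is a strongly aperiodic coloring $\phi:G\to\Z/2\Z$ with $b_n(\phi)\le n\,\omega(n)$ for all large $n$.
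\end{theorem}

Let $\theta:G\to\Z$ be the homomorphism with $\theta(A)=0$ and $\theta(t)=1$. We call $\theta(x)$ the \emph{height} of $x$. The Bass--Serre tree of $G$ has vertex set $G/A$ and edge set $G/C$, and the edge $xC$ joins $xA$ to $xtA$ \cite{Serre}.

As for generalized Morse sequences \cite{Keane}, the coloring will be a sum modulo $2$ of contributions at widely separated scales. Each even-numbered scale records one coset of a subgroup of finite index. The record is displayed so far from the place where it is made that, inside a small ball, the contribution depends on the height alone.

\begin{definition}[The coloring $\phi$]\label{def:phi}
Enumerate all cosets of normal subgroups of finite index as $y_jN_j$ for $j=2,4,6,\dots$, and put $r_j=\theta(y_j)$. For odd $j\ge1$, put $N_j=G$ and $r_j=0$. Let $M_k=\prod_{j\le k}2[G:N_j]$. Choose positive integers $\ell_1,\ell_2,\dots$ such that for all $j$,
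\begin{equation}\label{eq:ell}
8\ell_j[G:N_j]\ \text{ divides }\ \ell_{j+1},\qquad\ell_j\ge2|r_j|+2,\qquad\omega(n)\ge68M_j\ \text{ for } n\ge\ell_j/4 .
\end{equation}
For odd $j$, let $E_j=\emptyset$ and let $\eps_j:G\to\Z/2\Z$ be the constant $1$. For even $j$, let
$$E_j=\{x\in y_jN_jC:\ \theta(x)\equiv r_j\bmod4\ell_j\}.$$
This is a union of cosets $xC$, that is, a set of edges of the Bass--Serre tree. Let $\eps_j(x)$ be the parity of the number of these edges on the geodesic from $A$ to $xA$. Finally, put $I_j=\{\ell_j,\dots,2\ell_j-1\}+4\ell_j\Z$ and
$$\phi(x)=\sum_{j\ge1}1_{I_j}(\theta(x))\,\eps_j(x)\ \in\Z/2\Z .$$
\end{definition}

The sum is finite, since $I_j$ does not meet $(-\ell_j,\ell_j)$. For all $j$, we have
\begin{equation}\label{eq:cocycle}
\eps_j(xa)=\eps_j(x)\quad(a\in A),\qquad\eps_j(xt)=\eps_j(x)+1_{E_j}(x).
\end{equation}
By \eqref{eq:ell}, we also have
\begin{equation}\label{eq:far}
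|\theta(x)-i|\ge\ell_j/2+1\qquad\text{for } x\in E_j,\ i\in I_j .
\end{equation}

\begin{lemma}\label{lem:count}
For $n\ge\ell_1/4$, we have $b_n(\phi)\le n\,\omega(n)$.
\end{lemma}

\begin{proof}
Let $k$ be the largest index with $\ell_k\le4n$, and fix $x\in G$. We split the function $g\mapsto\phi(xg)$ on $B_n$ into the terms with $j\le k$ and those with $j>k$.

Let $j\le k$. Since $N_j$ is normal, the function $g\mapsto1_{E_j}(xg)$ is determined by $xN_j$ and $\theta(x)\bmod4\ell_j$. By \eqref{eq:cocycle}, these data and $\eps_j(x)$ determine the $j$-th term. Hence, for each value of $\theta(x)\bmod 4\ell_k$, the sum of the first $k$ terms is one of at most $M_k$ functions.

Let $j>k$. The heights in $xB_n$ lie in $J=[\theta(x)-n,\theta(x)+n]$, an interval of length $2n<\ell_j/2$. If $J$ meets $I_j$, then $xB_n$ does not meet $E_j$ by \eqref{eq:far}, and so $\eps_j$ is constant on $xB_n$ by \eqref{eq:cocycle}. Thus the sum of the terms with $j>k$ is a function of the height on $xB_n$. It can change between heights $i-1$ and $i$ only if $\ell_{k+1}$ divides $i$, and this happens for at most one $i\in J$. Such an $i$ is a multiple of $4\ell_k$. Given $\theta(x)\bmod4\ell_k$, there are therefore at most $n/(2\ell_k)+1$ possible values of $i-\theta(x)$, and at most $2(n/(2\ell_k)+2)$ possibilities for this sum.

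Altogether,
\begin{equation*}
b_n\le4\ell_k\cdot M_k\cdot2\Big(\frac n{2\ell_k}+2\Big)=M_k(4n+16\ell_k)\le68M_kn\le n\,\omega(n).\qedhere
\end{equation*}
\end{proof}

To recover the functions $\eps_j$ from the coloring, put
$$\Delta(x)=\phi(x)+\phi(xt^{-1}),\qquad\partial_j=\{\ell_j,2\ell_j\}+4\ell_j\Z .$$
If $\theta(x)$ or $\theta(x)-1$ belongs to $I_j$, then $\eps_j(xt^{-1})=\eps_j(x)$ by \eqref{eq:cocycle} and \eqref{eq:far}. Therefore
\begin{equation}\label{eq:delta}
\Delta(x)=\sum_{j\ge1}1_{\partial_j}(\theta(x))\,\eps_j(x).
\end{equation}
An odd multiple of $\ell_j$ does not belong to $\partial_i$ for any $i\ne j$. In particular,
\begin{equation}\label{eq:read}
\Delta(x)=\begin{cases}\eps_j(x)&\text{if }\theta(x)\equiv\ell_j\bmod4\ell_j,\\0&\text{if }\theta(x)\equiv3\ell_j\bmod4\ell_j.\end{cases}
\end{equation}

\begin{lemma}\label{lem:aper}
For every $g\ne1$ there is $n$ such that $x\not\sim_nxg$ for all $x\in G$.
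\end{lemma}

\begin{proof}
(a) Suppose that $\theta(g)\ne0$. Fix an odd $j$ with $\ell_j>|\theta(g)|$. Given $x$, choose $0\le e<4\ell_j$ with $\theta(xt^e)\equiv\ell_j\bmod4\ell_j$. By \eqref{eq:read},
$$\Delta(xt^e)=1,\qquad\Delta(xt^{e+2\ell_j})=0 .$$
The heights of $xgt^e$ and $xgt^{e+2\ell_j}$ are not multiples of $\ell_j$, so at these two points only the indices $i<j$ contribute to \eqref{eq:delta}. For any $z$, the sequence $m\mapsto1_{E_i}(zt^m)$ has period $4\ell_i[G:N_i]$. So $m\mapsto\eps_i(zt^m)$ has period $8\ell_i[G:N_i]$, which divides $\ell_j$ for $i<j$. Hence $\Delta(xgt^e)=\Delta(xgt^{e+2\ell_j})$. It follows that $x\not\sim_{6\ell_j}xg$.

(b) Suppose that $\theta(g)=0$. By the hypotheses on $C$, there are $k\in G$ and a normal subgroup $N$ of finite index with $k^{-1}gk\notin NC$. Fix $u\in N$ such that $\theta(u)$ generates $\theta(N)$.

Given $x$, let $j$ be the even index with $N_j=N$ and $y_jN=xkN$. Only finitely many $j$ arise as $x$ varies. Since $\theta(xk)-r_j\in\theta(N)$, there is $0\le e<4\ell_j$ such that $w=ku^e$ satisfies
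$$\theta(xgw)=\theta(xw)\equiv r_j\bmod4\ell_j .$$
Then $xw\in E_j$. On the other hand $xgw\notin E_j$, because $xgw\in xkNC$ would imply $k^{-1}gk\in NC$.

For any $z$ with $\theta(z)\equiv r_j\bmod4\ell_j$, equations \eqref{eq:read} and \eqref{eq:cocycle} give
$$\Delta(zt^{\ell_j-r_j})+\Delta(zt^{-3\ell_j-r_j})=\sum_{m=-3\ell_j-r_j}^{\ell_j-r_j-1}1_{E_j}(zt^m)=1_{E_j}(z).$$
Applying this to $z=xw$ and $z=xgw$, we see that $x\not\sim_nxg$ for $n=|w|+4\ell_j$. This radius is bounded independently of $x$.
\end{proof}

Theorem~\ref{thm:hnn} follows from Lemmas~\ref{lem:count} and \ref{lem:aper}.

\subsection{Trees and hyperbolic lattices}

\begin{lemma}\label{lem:induce}
Let $K$ be a subgroup of finite index in $G$, and give the two groups arbitrary finite symmetric generating sets. Write $G=\bigsqcup_{v\in V}Kv$ with $1\in V$. For a coloring $\psi$ of $K$, define $\phi(kv)=(\psi(k),v)$. Then $b_n(\phi)\le c\,b_{cn}(\psi)$ for an integer $c$ independent of $\psi$, and $G_\phi=K_\psi$. If $\psi$ is strongly aperiodic, so is $\phi$.
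\end{lemma}

\begin{proof}
For $v\in V$ and $g\in B_n$, we have $vg=k'v'$ with $v'\in V$ and $k'$ of length $O(n)$ in $K$. So the $n$-ball around $kv$ is determined by $v$ and a ball of radius $O(n)$ around $k$. A symmetry of $\phi$ preserves the set $K$, hence lies in $K$, and so $G_\phi=K_\psi$.

Let $\psi$ be strongly aperiodic, $g\ne1$ and $x=kv$. If $xg\notin Kv$, then $\phi(x)\ne\phi(xg)$. Otherwise $xg=kg'v$, where $g'=vgv^{-1}$ lies in a finite subset of $K\setminus\{1\}$. There is $u\in K$, of length bounded independently of $x$, with $\psi(ku)\ne\psi(kg'u)$. Then $\phi(xv^{-1}u)\ne\phi(xgv^{-1}u)$.
\end{proof}

\begin{example}\label{ex:tree}
The tree $T$ is the Cayley graph of $W=\langle s_1,\dots,s_d\mid s_i^2=1\rangle$. For $d\ge3$, the kernel $K$ of $W\to(\Z/2\Z)^d$ is a non-abelian free group of finite rank. Let $\phi$ be a coloring of $W$ obtained from a coloring of $K$ as in Lemma~\ref{lem:induce}. The color of a vertex determines its image in $(\Z/2\Z)^d$, so the colors of the endpoints of an edge determine its label. Hence every color-preserving isomorphism of balls, or of $T$, is the restriction of a left translation. The equivalence of balls and the symmetry group of $\phi$ are therefore the same for $\Aut(T)$ as for $W$.
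\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main2}~\textup{(2)}]
We first find, in each case, a subgroup $K$ of finite index which satisfies the hypotheses of Theorem~\ref{thm:hnn}.

For the tree, take the free group $K\le W$ of Example~\ref{ex:tree}. It is an HNN extension with $C=\{1\}$, and it is residually finite.

A cocompact lattice in $\mathrm{Isom}(\mathbb H^2)$ contains the fundamental group $K$ of a closed orientable surface with finite index. A non-separating simple closed geodesic presents $K$ as an HNN extension over a cyclic group $C$. All finitely generated subgroups of $K$ are separable \cite{Scott}. A non-trivial normal subgroup of $K$ has full limit set, so it is not contained in $C$.

By Agol's theorem \cite[Theorem 9.2]{Agol}, a cocompact lattice in $\mathrm{Isom}(\mathbb H^3)$ has a subgroup of finite index $K=\pi_1M$, with $M$ a closed orientable manifold, such that $K$ maps onto the free group $F_2$ and all finitely generated subgroups of $K$ are separable. Realize $K\to F_2$ by a map from $M$ to a wedge of two circles, such that the preimage of an interior point of one circle is a two-sided incompressible surface \cite[Lemma 6.5]{Hempel}. This surface is non-trivial in homology, so it has a non-separating component. The fundamental group $C$ of this component lies in the kernel of $K\to F_2$, and $K$ is an HNN extension over $C$. By the theorem of Thurston and Bonahon \cite{Bonahon}, $C$ is either a virtual fiber or quasi-Fuchsian. The first case would make $F_2$ virtually cyclic. So the limit set of $C$ is a proper subset of the sphere, and $C$ contains no non-trivial normal subgroup of $K$.

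Now apply Theorem~\ref{thm:hnn} to $K$ with a sufficiently slowly growing function in place of $\omega$. Lemma~\ref{lem:induce}, together with Example~\ref{ex:tree} for the tree, gives a strongly aperiodic coloring $\phi$ of $\Gamma$ with $b_n\le n\,\omega(n)$ for large $n$. Finally, take any coloring in a minimal subset of the orbit closure of $\phi$ under left translations. It is uniformly recurrent and all its colored balls appear in $\phi$. So it is strongly aperiodic and satisfies the same bound.
\end{proof}

\section{Colorings of linear complexity without symmetry}\label{sec:free}

In Definition~\ref{def:phi}, each finite quotient of $G$ is recorded throughout the group, and this multiplies the complexity by a constant. To remove the symmetries of a single coloring, it is enough to use each finite quotient near the identity. We do this by inserting it in a very long cycle. By Lemma~\ref{lem:induce} and Example~\ref{ex:tree}, the next theorem implies Theorem~\ref{thm:main2}~(3).

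\begin{theorem}\label{thm:free}
A non-abelian free group $F$ of finite rank has a coloring $\phi:F\to\Z/2\Z$ with $b_n(\phi)=O(n)$ and trivial symmetry group.
\end{theorem}

\subsection{A tower of finite graphs}

Fix a basis of $F$ and an element $t$ of it, and let $S$ consist of the basis elements and their inverses. We construct finite Schreier graphs $Z_k$, each with a base point $o_k$ and a distinguished edge $e_k$ from $q_k$ to $q_kt$, together with covering maps $Z_{k+1}\to Z_k$ which respect these data.

An edge labeled $t$ in a finite Schreier graph lies on a cycle of such edges, so removing it leaves the graph connected. Let $\delta_k-1$ be the distance between the endpoints of $e_k$ in $Z_k-e_k$. A closed path in $Z_k$ of length less than $\delta_k$ crosses $e_k$ equally often in both directions. Otherwise two cyclically consecutive crossings would have the same direction, and the path would join the endpoints of $e_k$ in $Z_k-e_k$.

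Let $Z_0$ have one vertex, so that $\delta_0=1$. Suppose that $Z_k$ is given. By residual finiteness, there are a finite connected cover $V$ of $Z_k$, a vertex $o_{k+1}\in V$ over $o_k$, and an edge $f$ of $V$ over $e_k$, with two properties: the map $x\mapsto o_{k+1}x$ is injective on $B_{k+1}$, and $f$ has no endpoint in $o_{k+1}B_{k+1}$. Put $m=m_k=2^k|V|$.

Take $4m$ copies of $Z_k-e_k$, indexed by $\Z/4m\Z$. Join $q_k$ in copy $i-1$ to $q_kt$ in copy $i$ by an edge $f_i$ labeled $t$. The result is a cyclic cover of $Z_k$. Let $Z_{k+1}$ be obtained from the disjoint union of this cover and $V$ by exchanging the terminal vertices of $f_0$ and $f$. It is a connected cover of $Z_k$. Denote by
$$p_1,\ p_2,\ p_3,\ p_4\in Z_{k+1}$$
the initial vertices of $f_m$, $f_{2m}$, $f_{3m}$, $f_{4m}=f_0$. They all lie over $q_k$. Put $e_{k+1}=f_m$, so that $q_{k+1}=p_1$. Let $I_{k+1}\subset Z_{k+1}$ be the union of the copies $2m,\dots,3m-1$.

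A path of length less than $m_k\delta_k$ starting at $p_1$, $p_2$ or $p_3$ stays in the cyclic cover and does not use the modified edges. We also have $\delta_{k+1}\ge4m_k\delta_k$ and $|Z_{k+1}|=4m_k|Z_k|+2^{-k}m_k$. Thus $|Z_k|/\delta_k$ increases by at most $2^{-k-2}$ at step $k$, and
\begin{equation}\label{eq:size}
|Z_k|\le2\delta_k,\qquad|Z_{k+1}|\le9m_k\delta_k .
\end{equation}

Define
$$\phi(x)=\sum_{k\ge1}1_{I_k}(o_kx)\ \in\Z/2\Z .$$
The sum is finite, since $o_kx\notin I_k$ for $k\ge|x|$. Call $x$ a \emph{switch of level $k\ge1$} if $o_kx$ is one of the vertices $p_2,p_3$ of $Z_k$. Then $o_ix=q_i$ for all $i<k$, so a switch has only one level. The edges $f_{2m}$ and $f_{3m}$ are the only ones joining $I_{k+1}$ to its complement. Hence $\phi(xt)\ne\phi(x)$ if and only if $x$ is a switch, and $\phi$ does not change along edges labeled by the other basis elements.

\subsection{Symmetries and complexity}

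\begin{lemma}\label{lem:nosym}
The symmetry group of $\phi$ is trivial.
\end{lemma}

\begin{proof}
Let $g$ be a symmetry. Then $x$ is a switch if and only if $gx$ is. We show by induction that $o_kg=o_k$ for all $k$. Taking $k\ge|g|$ then gives $g=1$.

Suppose that $o_kg=o_k$ but $o_{k+1}g\ne o_{k+1}$. Choose $x$ with $o_{k+1}x=p_2$. Then $gx$ is a switch with $o_kgx=q_k$, so its level is greater than $k$. Since $o_{k+1}gx\ne p_2$, we have $o_{k+1}gx\in\{p_1,p_3\}$.

Let $w\in F$ be the label of a path from $p_1$ to $p_2$ through the copies $m,\dots,2m-1$. Then $p_iw=p_{i+1}$ for $i=1,2,3$. Note that an element $y$ with $o_{k+1}y=p_4$ is not a switch. If $o_{k+1}gx=p_3$, then $xw$ is a switch and $gxw$ is not. If $o_{k+1}gx=p_1$, then $gxw^2$ is a switch and $xw^2$ is not. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:lin}
We have $b_n(\phi)=O(n)$.
\end{lemma}

\begin{proof}
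Let $k$ be the least index with $m_k\delta_k>2n$. For large $n$ we have $k\ge1$, and $|Z_k|\le18n$ by \eqref{eq:size}. The colored ball $xB_n$ is determined by $\phi(x)$ and the positions of the switches in it. The positions of those of level at most $k$ are determined by $o_kx$. The other switches project to $p_1$, $p_2$ or $p_3$ in $Z_{k+1}$. Hence the points $x$ such that $o_{k+1}x$ is at distance greater than $n$ from these three vertices account for at most $2|Z_k|\le36n$ classes.

The $n$-ball around each of the three vertices meets at most $2n/\delta_k+2$ copies of $Z_k-e_k$. By \eqref{eq:size}, it has at most $40n$ vertices. So there remain at most $120n$ values of $o_{k+1}x$. Each of them determines the positions of the switches of level at most $k+1$, and of the points of $xB_n$ which project to $q_{k+1}$. We claim that among the latter points, either all or none are switches. This gives $b_n\le36n+4\cdot120n$.

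To prove the claim, let $y$ be a switch of level $j\ge k+2$, and let $|u|\le2n$ with $o_{k+1}yu=o_{k+1}y$. Suppose that $o_iyu=o_iy$ for some $i$ with $k+1\le i<j$. Then a geodesic word for $u$ traces a closed path in $Z_i$ of length at most $2n<\delta_i$. This path crosses $e_i$ equally often in both directions, so its lifts to the cyclic cover are closed. The vertex $o_{i+1}y$ is one of the vertices $p_1,p_2,p_3$ of $Z_{i+1}$, and the lift starting there avoids the modified edges because $2n<m_i\delta_i$. Hence $o_{i+1}yu=o_{i+1}y$. By induction $o_jyu=o_jy$, so $yu$ is a switch.
\end{proof}

Lemmas~\ref{lem:nosym} and \ref{lem:lin} prove Theorem~\ref{thm:free}.

\end{document}
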